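\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{fact}{Fact}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\begin{document}
\title{Social Learning without a Clock}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rational agents act in sequence, each observing a private signal and $K$ uniformly sampled past actions. When agents know their positions, unbounded signals yield complete learning for every $K$. We show that when they do not, learning is complete if and only if $K\le2$. With three or more observations, a non-vanishing share of society errs in every symmetric equilibrium, however strong the signals. When signals are weak, this share can be as large as a quarter. Society never settles into a steady state: every limit equilibrium has a fixed point that is stable from only one side. We draw two consequences for the model of viral information of Dasaratha and He (2022). No feed size guarantees recovery from an early false story, but a rough indication of the age of the discussion makes errors exponentially rare in the feed size.
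\end{abstract}

\section{Introduction}

People who learn from others online rarely know how many have gone before them. A handful of posts may come from a discussion with a hundred participants or with a million. Dasaratha and He (2022) build this ignorance into their model of viral content. Agents arrive in random order, sample from everything that has accumulated, and do not know their own positions.

Does this ignorance matter for what society learns? The central positive result on social learning says that if private signals can be arbitrarily strong, agents who sample their predecessors eventually choose correctly. Monz\'on and Rapp (2014) show that this survives position uncertainty when the sampling rule is stationary. One might expect it to survive under the most basic rule of all, uniform sampling from the past. We show that it does not.

We study the textbook model with two states, two actions and common preferences. Each agent sees $K$ uniformly drawn past actions. Our main result is that with unbounded signals, \emph{learning is complete if and only if $K\le2$}. For $K\ge3$, the error rate stays bounded away from zero as society grows. This holds for every prior, every signal distribution that never reveals the state outright, and every symmetric equilibrium. A large society is therefore strictly better off if its members see two actions than if they see three. The loss can be large. With weak Gaussian signals and a single initial action, the error rate tends to zero for $K=2$, while for $K=3$ it is at least about $1/4$ in every equilibrium that treats the states alike.

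The failure turns on how agents treat a \emph{lone dissenter}, a sampled action that disagrees with the other $K-1$. Society can escape a wrong herd only if agents often follow lone dissenters. But agents who do so also copy old mistakes long after the herd has broken. If the herd breaks early, almost all lone dissenters are such echoes, and a rational agent ignores them. An agent who knew the date could tell an early dissenter from a late echo. Without a clock, dissent is credible only if wrong herds last through a sizable part of the population.

Our second theorem describes the resulting equilibria. Society is still improving at dates proportional to its size, however large that size is. In the limit, this requires the dynamics to have a \emph{touchpoint}, a fixed point that is stable from one side only. Touchpoints are non-generic under a fixed strategy, but for $K\ge3$ equilibrium always produces one.

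We then give two consequences for platforms in the model of Dasaratha and He. When feeds are ranked by popularity and stories are noisy, one false story with a large head start causes a loss that does not vanish as feeds grow. If users instead know the age of the discussion up to a small fixed percentage, long-run errors are exponentially rare in the feed size, from any initial condition.

\subsection{Related Literature}

The herding literature begins with Banerjee (1992) and Bikhchandani, Hirshleifer and Welch (1992). Smith and S{\o}rensen (2000) show that unbounded signals overturn wrong herds. Under partial observation, complete learning follows from an \emph{improvement principle}: an agent can copy someone she observes, and do better by using her own signal. Versions appear in Banerjee and Fudenberg (2004), Acemoglu et al.\ (2011), Smith and S{\o}rensen (2020), Kartik et al.\ (2024) and Zhao (2026). Smith and S{\o}rensen (2020) treat anonymous random samples with known positions and connect them to P\'olya urns.

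The closest result is that of Monz\'on and Rapp (2014), who obtain complete learning under position uncertainty for stationary sampling rules. Uniform sampling lies outside their class, since it gives early agents much more weight than late ones. Our negative result shows that their conclusion does not extend to it, even though any fixed group of agents is eventually almost never observed. Our positive result for $K\le2$ is the easier half and is close in spirit to these earlier arguments.

Responses to nearly unanimous samples are central in Banerjee and Fudenberg (2004), and Callander and H\"orner (2009) study when it is rational to follow a minority. Heller and Mohlin (2018) find a threshold at two observations for whether some decision rule lets initial conditions persist. L\'evy, P\k{e}ski and Vieille (2024) obtain inertia from a changing state, whereas our state is fixed. Anti\'c and Pei (2026) model ignorance of the starting date by assuming a steady state. In our setting no steady state describes a large society.

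We use the urn results of Hill, Lane and Sudderth (1980). Pemantle (1991) determines when urns converge to touchpoints, and Dasaratha and He (2022) bring touchpoints into equilibrium analysis. Our Lemma \ref{lem:schedule} rests on the idea, found in Pemantle's argument and in the shadowing results surveyed by Bena\"im (1999), that noise can die out faster than a slow drift. We need a version that is uniform over strategies and valid at the boundary of the state space.

\section{Model}\label{sec:model}

The state is $\omega\in\{0,1\}$, with prior probabilities $\pi_0,\pi_1>0$. Each agent chooses an action in $\{0,1\}$ and earns $1$ if it matches the state and $0$ otherwise. Private signals are conditionally i.i.d.\ with law $F_\omega$, where $F_0$ and $F_1$ are mutually absolutely continuous. Signals are \emph{unbounded} if $\log(dF_1/dF_0)$ is essentially unbounded above and below.

A pool of actions starts with $n_0\ge1$ \emph{seeds}. Their joint law may depend on the state, and in each state they are all wrong with positive probability. For example, they may be the choices of $n_0$ pioneers who see only their own unbounded signals. Agents then arrive one at a time until the pool has size $n$. Each agent draws $K\ge1$ actions from the current pool, uniformly and with replacement. She sees how many of them equal $1$, sees her signal, and adds her own action to the pool. Agents are assigned to positions uniformly at random and do not observe their positions. Unless stated otherwise, all primitives are fixed as $n$ grows.

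\subsection{Discussion and Interpretation}

This is the observational-learning variant described in Section 2.1 of Dasaratha and He (2022), with virality weight one and a general signal distribution. An action is an endorsement of one side of an issue, and the sample is a feed that shows each side in proportion to its endorsements. Because agents observe no raw signals, the variant lets us ask the classical question of whether errors vanish. We return to their main model in Section \ref{sec:platforms}.

\subsection{Strategies, Symmetric BNE, and Limit Equilibrium}

A strategy maps a sample and a signal to a probability of choosing $1$. Let $\alpha_\omega(k)$ be the resulting probability of a correct action in state $\omega$ when $k$ sampled actions are correct. The \emph{urn function} and the \emph{drift} in state $\omega$ are
\[
f_\omega(x)=\sum_{k=0}^K\binom Kk x^k(1-x)^{K-k}\alpha_\omega(k),\qquad v_\omega(x)=f_\omega(x)-x.
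\]
We call the size $t$ of the pool the \emph{date}, and write $x_t$ for the share of the pool that is correct. If everyone uses the strategy, the action added at date $t$ is correct with probability $f_\omega(x_t)$.

A \emph{symmetric BNE} is a Bayesian Nash equilibrium in which all agents use the same strategy. It need not treat the two states alike. One exists by Kakutani's theorem, since the feasible vectors $(\alpha_\omega(k))$ form a compact convex set and an agent's payoff is linear in her own vector and continuous in the common one. The \emph{loss} is the expected share of agents who choose wrongly. Learning is \emph{complete} along a sequence of equilibria with $n\to\infty$ if the loss tends to zero. Following Dasaratha and He, a \emph{limit equilibrium} is a limit $(f_0,f_1)$ of the urn functions along such a sequence.

\section{Complete Learning and Its Failure}

\subsection{Two Observations versus Three}

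\begin{thm}\label{thm:main}
\emph{(a)} If $K\le2$ and signals are unbounded, learning is complete along every sequence of symmetric BNE.

\emph{(b)} If $K\ge3$, then, whether or not signals are unbounded, there is $c>0$ such that every symmetric BNE of every sufficiently large society has loss at least $c$.
\end{thm}

With unbounded signals, the failure in part (b) is one of incentives. Agents with $K\ge3$ could all discard $K-2$ observations and behave as in part (a), and the loss would vanish. Each of them would then want to look at the discarded observations.

\subsection{The Size of the Failure}

The constant $c$ comes from a compactness argument. For weak signals we can give an explicit bound.

\begin{prop}\label{prop:weak}
Let $K\ge3$, $\pi_0=\pi_1$ and $n_0=1$. Consider a sequence of societies in which $n\to\infty$, the total variation distance between $F_0$ and $F_1$ tends to zero, and the seed is wrong with a state-independent probability tending to $1/2$. Along any sequence of symmetric BNE with $f_0=f_1$, the lower limit of the loss is at least $1/4$.
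\end{prop}

There is no restriction on how fast $n$ grows. So, for example, sufficiently weak Gaussian signals give a loss above $0.24$ in all such equilibria of all large societies. The same signals give complete learning when $K=2$.

\subsection{Equilibrium without a Steady State}

A \emph{touchpoint} of $f_\omega$ is a zero of $v_\omega$ in $(0,1)$ at which $v_\omega$ does not change sign.

\begin{thm}\label{thm:touch}
Suppose signals are unbounded. Consider symmetric BNE that converge to a limit equilibrium $(f_0,f_1)$ and whose loss is bounded away from zero, as it must be when $K\ge3$. Then:

\emph{(a)} $v_\omega(0)>0>v_\omega(1)$ in both states, and $f_0$ or $f_1$ has a touchpoint;

\emph{(b)} $\displaystyle\liminf_{n}\Big(\E[x_n]-\frac1{n-n_0}\sum_{t=n_0}^{n-1}\E[x_t]\Big)>0$.
\end{thm}

Under any fixed strategy $x_t$ converges, so almost all members of a large society act near a steady state and the difference in (b) tends to zero. In equilibrium it does not. The strategy varies with $n$, and a drift that almost vanishes near a touchpoint delays society until a date of order $n$.

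Dasaratha and He (2022, Section 5.3) motivate their analysis by approximating beliefs in a large society with beliefs about steady states. Theorem \ref{thm:touch} shows that, in the present variant with unbounded signals and $K\ge3$, no limit equilibrium can be computed in this way. Their theorems use only one-sided bounds that are uniform over nearby strategies, and are unaffected.

\section{Consequences for Platforms}\label{sec:platforms}

We now turn to the main model of Dasaratha and He (2022). The two states are equally likely. Each agent's signal is a binary \emph{story} that is true with probability $q\in(1/2,1)$ and enters the pool with score $1$. Her feed consists of $K$ independent draws from the pool. Each draw is proportional to score with probability $\lambda$ and uniform otherwise. She endorses $C$ of the $K$ stories, adding $1$ to the score of each, and is paid for every true story she endorses. The pool starts with finitely many seed stories. The loss is now the expected share of false endorsements. Write
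\[
\varepsilon=2q-1,\qquad \beta=\frac{\lambda C}{1+C},\qquad a=(1-\beta)q,\qquad b=a+\beta .
\]
In the long run a sampled story is true with probability $b$ if all endorsements are true, and with probability $a$ if all are false.

\subsection{Larger Feeds}

Dasaratha and He show that misleading steady states have positive probability when $\lambda$ is high. This leaves open whether the harm disappears when rational users see enough stories. It need not.

\begin{prop}\label{prop:large}
Let $\lambda=1$ and $\beta\ge6\varepsilon$. Suppose the seeds have total score $M$ and all support the same side, which is false with probability $\psi>0$ in either state. For every large $K$ there is $M_K$ such that, if $M\ge M_K$, every sequence of equilibria that are symmetric across agents and states has
\[
\liminf_{n\to\infty}\ \mathrm{loss}\ \ge\ \psi\Big(\frac12-\frac{2\varepsilon}{\beta}\Big).
\]
\end{prop}

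The bound does not depend on $K$. One ordinary story with a large head start corresponds to $\psi=1-q$. With their example values $q=0.55$ and $C=3$, more than a tenth of all endorsements are then false in expectation.

\subsection{Dating the Discussion}

Now let the sequence of agents be infinite, and divide positions into consecutive blocks $(t_j,t_{j+1}]$. Each agent knows her block and has a uniform belief within it. Dates are \emph{$\delta$-accurate} if $t_{j+1}\le(1+\delta)t_j$ for all large $j$. A counter showing the number of posts to a few significant digits has this property. Let $\mathrm{KL}$ denote relative entropy between Bernoulli laws.

\begin{prop}\label{prop:dates}
Let $\lambda>0$, and suppose dates are $\delta$-accurate with $\delta=(1-\beta)\varepsilon/16$. Put $I=\mathrm{KL}(\max\{1/2,1-a\}\,\|\,b)>0$. For every $\iota>0$ and all large $K$, the following holds for all seeds and all equilibria: the loss in block $j$ has upper limit at most $e^{-K(I-\iota)}$ as $j\to\infty$.
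\end{prop}

The counter is content-neutral and says nothing about the state. Its role is to restore the improvement principle, on which the proof relies.

\section{Overview of Techniques}

\subsection{Why Imitation Is Not Enough}

An agent who copies a sampled action earns the average of $\E[x_t]$ over dates, while the equilibrium payoff is about $\E[x_n]$. If these were close, the strict gain from using an unbounded signal would force the loss to vanish. But the action taken at date $t$ is observed about $K\log(n/t)$ times, so the two can differ if society improves late. An urn whose fixed points are all crossings settles by a date that does not depend on $n$. Late improvement therefore needs a touchpoint, which gives Theorem \ref{thm:touch}. A polynomial of degree at most two cannot both change sign and have a double root, which gives Theorem \ref{thm:main}(a).

\subsection{Wrong Herds Break on Schedule}

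Suppose the loss vanishes. Then the probability $p$ that an agent contradicts a unanimous wrong sample tends to zero, and a wrong herd stays unanimous until a date of order $1/p$. After that it must pass through regions where the drift may be arbitrarily small. We measure progress by $H(x)=\int_0^x dy/v(y)$ and show that $H(x_t)$ tracks the logarithm of time, uniformly over the relevant strategies. So there is a deterministic date $t^*$ such that wrong herds often last until $t^*$ and seldom last much longer. This is the key step. It rules out a thin tail of long-lived herds, which could otherwise keep dissent credible at negligible cost.

\subsection{Counting Lone Dissenters}

To escape at all, agents must follow a correct lone dissenter with probability at least about $1/K$. They then also follow a wrong one with probability bounded away from zero, so errors reproduce. The roughly $t^*$ errors made during the herd grow to at least $t^*(n/t^*)^\theta$ errors in order of magnitude, for some $\theta>0$. The expected number of agents who act before the herd has broken is at most of order $t^*\log(n/t^*)$. Since $t^*/n\to0$, almost all lone dissenters are seen when $x_t$ is near $1$. There, the odds that a lone dissenter is right are $((1-x_t)/x_t)^{K-2}$. These odds vanish exactly when $K\ge3$, and following the dissenter is then not optimal.

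\section{Concluding Discussion}

Unbounded signals and uniform sampling do not ensure learning when agents cannot tell early from late. We close with two remarks.

\textbf{Uncertain population size.} Theorem \ref{thm:main}(b) does not require agents to know $n$ exactly. Suppose the final size is $\lceil nZ\rceil$, where $Z>0$ is independent of everything else and has finite mean. An agent's belief about her date is then proportional to $w(t/n)$, where $w(z)=\P[Z>z]$. In the proof, weight all sums over dates by $w(t/n)$, and use the horizon $zn$ in the lower bounds, for some $z$ with $w(z)>0$. The estimates \eqref{eq:occ} and \eqref{eq:echo} keep their orders because $\int_1^\infty w(z)\,dz/z<\infty$, and the rest is unchanged.

\textbf{Open questions.} We have not determined the limiting loss, and our negative results do not cover equilibria in which different agents use different strategies. It would also be useful to know how strongly a sampling rule must favor recent actions to restore learning.

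\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Acemoglu, D., M. Dahleh, I. Lobel and A. Ozdaglar (2011): ``Bayesian Learning in Social Networks,'' \emph{Review of Economic Studies}, 78, 1201--1236.

Anti\'c, N. and H. Pei (2026): ``Informative Imitation,'' arXiv:2610.25539.

Banerjee, A. (1992): ``A Simple Model of Herd Behavior,'' \emph{Quarterly Journal of Economics}, 107, 797--817.

Banerjee, A. and D. Fudenberg (2004): ``Word-of-Mouth Learning,'' \emph{Games and Economic Behavior}, 46, 1--22.

Bena\"im, M. (1999): ``Dynamics of Stochastic Approximation Algorithms,'' \emph{S\'eminaire de Probabilit\'es XXXIII}, 1--68.

Bikhchandani, S., D. Hirshleifer and I. Welch (1992): ``A Theory of Fads, Fashion, Custom, and Cultural Change as Informational Cascades,'' \emph{Journal of Political Economy}, 100, 992--1026.

Callander, S. and J. H\"orner (2009): ``The Wisdom of the Minority,'' \emph{Journal of Economic Theory}, 144, 1421--1439.

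Dasaratha, K. and K. He (2022): ``Learning from Viral Information,'' arXiv:2210.01267, version of June 2026.

Heller, Y. and E. Mohlin (2018): ``Social Learning and the Shadow of the Past,'' \emph{Journal of Economic Theory}, 177, 426--460.

Hill, B., D. Lane and W. Sudderth (1980): ``A Strong Law for Some Generalized Urn Processes,'' \emph{Annals of Probability}, 8, 214--226.

Kartik, N., S. Lee, T. Liu and D. Rappoport (2024): ``Beyond Unbounded Beliefs: How Preferences and Information Interplay in Social Learning,'' \emph{Econometrica}, 92, 1033--1062.

L\'evy, R., M. P\k{e}ski and N. Vieille (2024): ``Stationary Social Learning in a Changing Environment,'' \emph{Econometrica}, 92, 1939--1966.

Monz\'on, I. and M. Rapp (2014): ``Observational Learning with Position Uncertainty,'' \emph{Journal of Economic Theory}, 154, 375--402.

Pemantle, R. (1991): ``When Are Touchpoints Limits for Generalized P\'olya Urns?'' \emph{Proceedings of the American Mathematical Society}, 113, 235--243.

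Smith, L. and P. S{\o}rensen (2000): ``Pathological Outcomes of Observational Learning,'' \emph{Econometrica}, 68, 371--398.

Smith, L. and P. S{\o}rensen (2020): ``Rational Social Learning with Random Sampling,'' working paper.

Zhao, Z. (2026): ``Social Learning with Selective Sampling,'' arXiv:2608.16599.
\par\endgroup

\appendix
\section{Proofs}

\subsection{Urn Lemmas}

Let $f$ be a polynomial mapping $[0,1]$ into itself, and let $v(x)=f(x)-x$. An \emph{urn} with function $f$ is a process in $[0,1]$ satisfying
\[
x_{t+1}=x_t+\frac{\xi_{t+1}-x_t}{t+1},\qquad t=t_1,\,t_1+1,\dots,
\]
where $t_1\ge1$ and $\xi_{t+1}\in[0,1]$ has conditional mean $f(x_t)$ given the past. It is \emph{binary} if $\xi_{t+1}\in\{0,1\}$, as in Section \ref{sec:model}.

\begin{fact}[Hill, Lane and Sudderth, 1980]
A binary urn with $0<f<1$ on $(0,1)$ converges almost surely to a zero of $v$. With probability one, the limit is not an interior zero at which $v$ changes sign from negative to positive.
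\end{fact}

\begin{lem}\label{lem:barrier}
If $v\ge0$ on an interval of length $\ell$, the probability that the urn ever crosses the interval downward after date $t_1$ is at most $16/(\ell^2t_1)$. The same bound holds for upward crossings if $v\le0$ on the interval.
\end{lem}

\begin{proof}
We may assume $t_1\ge2/\ell$. The first step of a crossing has size at most $1/t_1\le\ell/2$, and the drift opposes all its later steps. So the martingale part of the urn, started at $t_1$, must oscillate by at least $\ell/2$ and hence reach absolute value $\ell/4$. Its variance is at most $\sum_{t\ge t_1}(t+1)^{-2}\le1/t_1$. Apply Doob's inequality.
\end{proof}

When $p=v(0)>0$, define $H(x)=\int_0^x dy/v(y)$ below the first zero of $v$, and $H=\infty$ from that zero on.

\begin{lem}\label{lem:schedule}
Let $\bar x\in(0,1)$, $\kappa\in(0,1]$ and $\rho\in[0,1/10]$. Suppose $p=v(0)>0$, $|v'|\le B$ on $[0,1]$, and
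\begin{equation}\label{eq:flat}
v'(x)\ge-\rho\quad\text{whenever } x\le\bar x \text{ and } v(x)\le\kappa .
\end{equation}
Let $x_{t_1}=0$, $\zeta>0$ and $V=e^{2\rho\zeta}/(\kappa^2pt_1)$, and assume $BV\le1/2$ and $t_1\ge3/\zeta$. Then
\begin{equation}\label{eq:track}
|H(x_t)-\log(t/t_1)|\le\zeta
\end{equation}
at all dates up to and including the first with $x_t\ge\bar x$, except with probability at most $DV(1+\zeta)(\zeta^{-2}+B\zeta^{-1})$, where $D$ is an absolute constant.
\end{lem}

In particular, for fixed $B,\kappa,\zeta$ the exceptional probability is $O(1/(pt_1))$. This form needs no side conditions, because they hold whenever $pt_1$ is large.

\begin{proof}
As a function of $H$, $\log v$ has derivative $v'$. By \eqref{eq:flat}, $\log\min\{v,\kappa\}$ therefore falls at rate at most $\rho$. Since $v\le1$, for $x\le y\le\bar x$ with $H(y)<\infty$ we get
\[
v(y)\ge\kappa\,v(x)\,e^{-\rho(H(y)-H(x))}.
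\]
Put $h=H(y)$. Taking $x=0$ gives $v(y)\ge\kappa pe^{-\rho h}$. Integrating gives $y=\int_0^y v\,dH\le h\,v(y)e^{\rho h}/\kappa$. As $f(y)=y+v(y)$,
\begin{equation}\label{eq:vbounds}
\frac1{v(y)}\le\frac{e^{\rho h}}{\kappa p},\qquad
\frac{f(y)}{v(y)^2}\le\frac{(1+h)e^{2\rho h}}{\kappa^2p}.
\end{equation}

Let $\tau$ be the first date at which $x_t\ge\bar x$ or \eqref{eq:track} fails. For $t<\tau$ set $Z_t=(x_{t+1}-x_t)/v(x_t)$. At such dates $H(x_t)\le\zeta+\log(t/t_1)$, so \eqref{eq:vbounds} gives $|Z_t|\le V$. Since $BV\le1/2$, we have $v\ge v(x_t)/2$ between $x_t$ and $x_{t+1}$. Taylor's formula, with $H''=-v'/v^2$, gives
\[
H(x_{t+1})-H(x_t)=Z_t+R_t,\qquad |R_t|\le2BZ_t^2 .
\]
The conditional mean of $Z_t$ is $1/(t+1)$. The conditional mean of $(\xi_{t+1}-x_t)^2$ is at most $f(x_t)+x_t^2\le2f(x_t)$, because $v(x_t)>0$. By \eqref{eq:vbounds},
\[
\E\sum_{t<\tau}Z_t^2\le2Vt_1\sum_{t\ge t_1}\frac{(1+\zeta+\log(t/t_1))\,(t/t_1)^{1/5}}{t^2}\le D'V(1+\zeta)
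\]
for an absolute constant $D'$. Apply Doob's inequality to the stopped martingale $\sum(Z_t-1/(t+1))$ and Markov's inequality to $\sum_{t<\tau}|R_t|$. Outside an event of the stated probability, both stay within $\zeta/3$ of zero. Finally, $\sum_{t_1\le i<t}1/(i+1)$ is within $1/t_1\le\zeta/3$ of $\log(t/t_1)$. So outside that event \eqref{eq:track} holds at every date $t\le\tau$, and $\tau$ is the first date, possibly infinite, with $x_t\ge\bar x$.
\end{proof}

For the binary urn of Section \ref{sec:model} in a given state, define
\[
N^+=\sum_{t=n_0}^{n-1}\E\big[x_t(1-x_t)^{K-1}\big],\qquad
N^-=\sum_{t=n_0}^{n-1}\E\big[x_t^{K-1}(1-x_t)\big].
\]
Up to a factor $K$, these are the expected numbers of agents who see a correct lone dissenter and a wrong one.

\begin{lem}\label{lem:echo}
Let $K\ge3$ and fix a state. Consider strategies indexed by $n\to\infty$ whose coefficients $\alpha^n(k)$ converge to $\alpha(k)$. Suppose that $0<p_n=\alpha^n(0)\to0$, that $\alpha(K-1)<1$, and that the limiting drift satisfies $v\ge0$ on $[0,1]$. Suppose the $n_0$ seeds are all wrong with probability bounded away from zero. Fix $\bar x\in(0,1)$ and let $t^*=e^{H_n(\bar x)}/p_n$, which may be infinite.

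\emph{(i)} For large $n$, the probability that $x_t<\bar x$ for all $t\le t^*$ is bounded away from zero.

\emph{(ii)} If $t^*/n\to0$, then $\limsup_n N^+/N^-\le\big((1-\bar x)/\bar x\big)^{K-2}$.
\end{lem}

\begin{proof}
Constants below do not depend on $n$ or $t$, and $n$ is large. There is $\kappa>0$ such that $v_n$ satisfies \eqref{eq:flat} with $\rho=1/10$. Otherwise, taking limits, some $x\le\bar x$ would have $v(x)\le0$ and $v'(x)\le-1/10$, and $v$ would be negative just to its right. So Lemma \ref{lem:schedule} applies with $\zeta=1$ and fixed $B,\kappa$.

(i) Let $t_1=\lceil A/p_n\rceil$, with $A\ge3$ so large that the exceptional probability in Lemma \ref{lem:schedule} is at most $1/2$. If all seeds are wrong, then $x_{t_1}=0$ with probability at least $(1-p_n)^{t_1}\to e^{-A}$. If \eqref{eq:track} then holds, the urn does not reach $\bar x$ before date $t_1e^{H_n(\bar x)-1}$, which exceeds $t^*$ or is infinite.

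(ii) Fix $y\in(0,\bar x)$. We first bound the time spent at or below $y$. Given $t\ge t^*$, let
\[
t_1=\big\lfloor te^{-H_n(\bar x)-2}\big\rfloor=\big\lfloor t/(e^2p_nt^*)\big\rfloor .
\]
Then $t_1\ge n_0$ and $1/(p_nt_1)=O(t^*/t)$. Start a second urn at $0$ at date $t_1$. Run it independently of the first until their counts of correct actions meet, and together with it afterward. Counts rise by $0$ or $1$, so the second urn is never above the first. If it satisfies \eqref{eq:track}, it reaches $\bar x$ by date $t$, because $\log(t/t_1)-1>H_n(\bar x)$. Since $t^*$ is finite, $v_n>0$ on $[0,\bar x]$. By Lemma \ref{lem:barrier}, the second urn later falls back to $y$ with probability $O(1/t_1)$. Hence $\P[x_t\le y]=O(t^*/t)$, and
\begin{equation}\label{eq:occ}
T_n:=\sum_{t=n_0}^{n-1}\P[x_t\le y]=O\big(t^*\log(n/t^*)\big).
\end{equation}

Next we bound the errors from below. For some fixed $\theta\in(0,1]$ and all $x\in[0,1]$,
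\[
1-f_n(x)\ge(1-\alpha^n(K-1))\,Kx^{K-1}(1-x)+(1-p_n)(1-x)^K\ge\theta(1-x).
\]
So the number of wrong actions $W_t=t(1-x_t)$ satisfies $\E W_{t+1}\ge(1+\theta/t)\E W_t\ge(1+1/t)^\theta\E W_t$. By (i), $\E W_{\lfloor t^*\rfloor}$ is at least a constant times $t^*$. Summing over $n/2\le t<n$ gives, for some $c>0$,
\begin{equation}\label{eq:echo}
S_n:=\sum_{t=n_0}^{n-1}\E[1-x_t]\ge c\,t^*(n/t^*)^\theta .
\end{equation}
Thus $T_n=o(S_n)$. Splitting according to whether $x_t>y$,
\[
N^+\le\Big(\frac{1-y}{y}\Big)^{K-2}N^-+T_n,\qquad N^-\ge y^{K-1}(S_n-T_n).
\]
So $\limsup N^+/N^-\le((1-y)/y)^{K-2}$. Let $y\uparrow\bar x$.
\end{proof}

\subsection{Main Results}

Consider an agent whose sample contains exactly one $0$. In equilibrium she cannot gain by always choosing $1$ there. This says
\begin{equation}\label{eq:ic}
\pi_0\,\alpha_0(1)\,N_0^+\ \ge\ \pi_1\big(1-\alpha_1(K-1)\big)N_1^- ,
\end{equation}
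where subscripts denote states. The same holds with the states exchanged.

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Suppose the loss tends to zero along a sequence of symmetric BNE with $n\to\infty$. Then $\E_\omega[1-x_n]\to0$ in both states. Pass to a subsequence along which $\alpha^n_\omega(k)\to\alpha_\omega(k)$ for all $\omega,k$. The numbers $\alpha^n_\omega(k)$ and $1-\alpha^n_{1-\omega}(K-k)$ are the probabilities of the same choice at the same sample, under $F_\omega$ and $F_{1-\omega}$. By mutual absolute continuity,
\begin{equation}\label{eq:ac}
\alpha_\omega(k)=0\iff\alpha_{1-\omega}(K-k)=1 .
\end{equation}

\textbf{Step 1: $0<\alpha^n_\omega(0)\to0$.} For $n/2\le t<n$ we have $1-x_t\le2(1-x_n)$. Agents at these dates therefore see a unanimous correct sample with probability tending to one. Vanishing loss requires $\alpha_\omega(K)=1$ in both states, and \eqref{eq:ac} gives $\alpha_\omega(0)=0$. If $\alpha^n_\omega(0)=0$, an all-wrong pool stays all wrong. So $\alpha^n_\omega(0)>0$ for large $n$.

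\textbf{Step 2: $v_\omega\ge0$ on $[0,1]$.} Otherwise $v^n_\omega<0$ on a fixed closed interval in $(0,1)$ for all large $n$. Fix $t_1$ so large that the bound in Lemma \ref{lem:barrier} is at most $1/2$. By Step 1, $x_{t_1}=0$ with probability bounded away from zero. With conditional probability at least $1/2$ the urn then never crosses the interval. This contradicts $\E_\omega[1-x_n]\to0$.

\textbf{Step 3: $\alpha_\omega(K-1)<1$.} Steps 1 and 2 give $v_\omega(0)=0$ and $0\le v_\omega'(0)=K\alpha_\omega(1)-1$. So $\alpha_\omega(1)\ge1/K$ in both states, and the claim follows from \eqref{eq:ac}.

\textbf{Step 4: contradiction.} Lemma \ref{lem:echo} now applies in each state, for every $\bar x\in(0,1)$. By part (i), the expected number of wrong actions is at least a constant times $\min\{t^*,n\}$. Hence $t^*/n\to0$. Part (ii), with $\bar x\uparrow1$, gives $N_\omega^+/N_\omega^-\to0$ in both states. But \eqref{eq:ic}, its mirror image and Step 3 give $N_0^++N_1^+\ge c'(N_0^-+N_1^-)$ for some $c'>0$ and all large $n$.
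\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:touch}]
Let $\mu_\omega^n$ be the law of $x_t$ in state $\omega$ at a uniformly random date $n_0\le t<n$. It suffices to argue along an arbitrary subsequence on which $\mu_\omega^n$ converges weakly, say to $\mu_\omega$, in both states. The loss in state $\omega$ then tends to $\int(1-f_\omega)\,d\mu_\omega$.

If $\mu_\omega$ is the point mass at $1$, then for every $\eta>0$ there are dates $t\ge(1-\eta)n$ with $\E_\omega[1-x_t]\to0$, so the loss in state $\omega$ vanishes. Thus some $\mu_\omega$, say $\mu_1$, is not this point mass.

Let $\Sigma_L$ be the set of signals with $dF_1/dF_0\ge L$. It has positive probability in both states. The probability of an all-zero sample in state $1$ tends to $\int(1-x)^Kd\mu_1>0$. So, for a large fixed $L$, an agent with that sample and a signal in $\Sigma_L$ chooses $1$ when $n$ is large. Hence $f_1(0)>0$ and $f_0(1)<1$. If $\mu_0$ were the point mass at $1$, the limiting loss in state $0$ would equal both $0$ and $1-f_0(1)$. So it is not, and the same argument gives $f_0(0)>0$ and $f_1(1)<1$. This proves $v_\omega(0)>0>v_\omega(1)$, and it implies $0<f_\omega<1$ on $(0,1)$.

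Copying a random member of the sample yields $\sum_\omega\pi_\omega\int x\,d\mu^n_\omega$. Switching to action $1$ whenever the signal lies in $\Sigma_L$ adds at least
\[
F_1(\Sigma_L)\Big(\pi_1\int(1-x)\,d\mu_1^n-\frac1L\Big),
\]
which has a positive limit for large $L$. The equilibrium payoff $\sum_\omega\pi_\omega\int f^n_\omega\,d\mu^n_\omega$ is at least as high, so
\begin{equation}\label{eq:gain}
\sum_\omega\pi_\omega\int v_\omega\,d\mu_\omega>0 .
\end{equation}
Since the equilibrium payoff is $\E[x_n]+o(1)$, this proves (b).

Suppose $f_\omega$ has no touchpoint. Its finitely many fixed points are interior, so by the Fact the urn with function $f_\omega$ converges almost surely to a zero at which $v_\omega$ goes from positive to negative. Fix a small $\eta>0$ and then a large date $t_1$. Under $f_\omega$, $x_{t_1}$ is within $\eta$ of such a zero with probability above $1-\eta$. The same holds under $f^n_\omega$ for large $n$. For large $n$, the drift $v_\omega^n$ also points toward the zero at all distances between $\eta$ and $2\eta$. By Lemma \ref{lem:barrier}, the urn then stays within $2\eta$ of the zero forever, except with probability at most $32/(\eta^2t_1)$. It follows that $\mu_\omega$ is supported on the zeros of $v_\omega$. By \eqref{eq:gain}, this cannot happen in both states.
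\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
If learning is incomplete, Theorem \ref{thm:touch} applies along a subsequence. Some $v_\omega$ then has a double root and satisfies $v_\omega(0)>0>v_\omega(1)$. This is impossible for a polynomial of degree at most two.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weak}]
The process $x_t$ has the same law in both states, so we drop $\omega$. It suffices to prove the bound along a further subsequence of any given subsequence. We may therefore assume $\alpha^n\to\alpha$. Since the signal laws merge, $\alpha(k)+\alpha(K-k)=1$, and so $v(x)=-v(1-x)$. Fix a small $\eta>0$.

\textbf{Case 1: $v$ is not identically zero.} The coefficients $\alpha(k)$ are neither all $0$ nor all $1$, so the Fact applies to the limiting urn with a fair seed. Its limit $x_\infty$ is distributed symmetrically about $1/2$. If $v<0$ just to the right of $1/2$, we use $\P[x_\infty\le1/2]\ge1/2$. Otherwise $v$ goes from negative to positive at $1/2$, and $\P[x_\infty<1/2]=1/2$. In either case there is a closed interval below $1/2+\eta$ on which $v<0$, and $x_\infty$ lies strictly to its left with probability at least $1/2$. Compare the urns at a large fixed date and apply Lemma \ref{lem:barrier}. This gives $\P[x_n\le1/2+\eta]\ge1/2-\eta$ for large $n$.

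\textbf{Case 2: $v\equiv0$.} Then $\alpha(k)=k/K$, and $v_n$ and $v_n'$ tend to zero uniformly. If $p_n=\alpha^n(0)=0$, everyone copies a wrong seed and the bound holds. So assume $p_n>0$, and apply Lemma \ref{lem:echo} with $\bar x=1/2+\eta$. By \eqref{eq:ic}, $\liminf N^+/N^-\ge1$. Part (ii) of the lemma therefore implies $t^*\ge cn$ for some $c>0$ and all large $n$.

Let $t_1=\lceil\eta/p_n\rceil$. After a wrong seed, $x_{t_1}=0$ with probability at least $1-\eta$. Apply Lemma \ref{lem:schedule} at the level $1/2+2\eta$, with $\kappa=1$ and $B=\rho=\max|v_n'|\to0$. For fixed $\zeta$ we have $V\to1/\eta$, so the side conditions hold and the exceptional probability is asymptotically at most $D(1+\zeta)/(\eta\zeta^2)$. Choose $\zeta$ to make this less than $\eta$. If \eqref{eq:track} holds and the urn reaches $1/2+2\eta$ by date $n$, then $H_n(1/2+2\eta)$ is finite and
\[
H_n(1/2+2\eta)\le\log(n/t_1)+\zeta\le H_n(1/2+\eta)+\log\frac1{c\eta}+\zeta .
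\]
This is impossible for large $n$, because $v_n\to0$ uniformly. So after a wrong seed, $x_n<1/2+2\eta$ with probability at least $1-2\eta$.

The loss is $\E[1-x_n]+o(1)$. Letting $\eta\downarrow0$ gives the bound $1/4$ in both cases.
\end{proof}

\subsection{Results on Platforms}

\begin{proof}[Proof of Proposition \ref{prop:large}]
Let $n$ be the number of agents. Let the date $t$ be total score divided by $1+C$, so it runs from $t_1=M/(1+C)$ to $t_1+n$. Let $x_t$ be the share of score on true stories. Let $s(x)$ be the expected share of an agent's endorsements that are true when each sampled story is true with probability $x$. By symmetry this does not depend on the state, and $x_t$ is an urn with $f=a+\beta s$.

The numbers $s(x)$ and $1-s(1-x)$ are the expected shares of endorsements for a given side, under the same feed distribution and two signal laws at total variation distance $\varepsilon$. So $s(x)+s(1-x)\le1+\varepsilon$, and
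\begin{equation}\label{eq:slow}
v(x)+v(1-x)\le\varepsilon .
\end{equation}
The urn recursion gives
\begin{equation}\label{eq:count}
\E\big[(t+1)(b-x_{t+1})-t(b-x_t)\mid x_t\big]=\beta\,(1-s(x_t)).
\end{equation}
By the law of large numbers for new stories, $\E(x_t-b)^+\to0$ as $t\to\infty$, uniformly over strategies.

Put $\zeta=\varepsilon/100$ and $\bar x=1/2+2\varepsilon-\zeta$. The \emph{majority rule} endorses as many stories as possible on the majority side of the feed, breaking ties by the private story. Since $a\le1/2-5\varepsilon/2$, for all large $K$ it has $v^{\rm maj}(1/2-\varepsilon)<0$ and $s^{\rm maj}\ge0.995$ on $[1/2+\zeta,1]$. Fix such a $K$. Constants below may depend on $K$, but not on $M$, $n$ or the strategy.

We claim that for large $M$ and then large $n$, after a false seed, $x_{t_1+n}\le1/2+2\varepsilon$ with probability $1-O(1/M)$. This suffices. By \eqref{eq:count} the loss is $\E[b-x_{t_1+n}]/\beta+o(1)$, and $(b-1/2-2\varepsilon)/\beta$ strictly exceeds $1/2-2\varepsilon/\beta$.

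Let $B$ bound $|v'|$ and $|v''|$ for all strategies. Put $h=\min\{\zeta,1/(10B)\}$ and $\kappa=h/40$. If \eqref{eq:flat} with $\rho=1/10$ fails at some $x\le\bar x$, Taylor's formula gives $v\le0$ on $[x+h/2,x+h]$, and the claim follows from Lemma \ref{lem:barrier}. Otherwise Lemma \ref{lem:schedule} applies with $p\ge a$, and \eqref{eq:track} holds after a false seed with probability $1-O(1/M)$. The claim then follows unless
\[
t_*:=t_1e^{H(\bar x)-\zeta}\le t_1+n .
\]
We show that in this remaining case the majority rule is a profitable deviation. Its gain is proportional to $\sum_t\E\,\Gamma(x_t)$, where $\Gamma=s^{\rm maj}-s$.

Here $v>0$ on $[0,\bar x]$, so \eqref{eq:slow} gives $v<\varepsilon$ on $[1/2,\bar x]$. Hence
\[
H(\bar x)-H(1/2+\zeta)\ge1.98>2\zeta+\log(1/0.15).
\]
Combine \eqref{eq:track} with Lemma \ref{lem:barrier} on $[\bar x-\zeta,\bar x]$. Except with conditional probability $O(1/M)$:
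\begin{itemize}
\item after a false seed, $x_t<\bar x$ for $t<t_*$, $x_t\ge1/2+\zeta$ for $t\ge0.15\,t_*$, and $x_t\ge\bar x-2\zeta$ for $t\ge t_*$;
\item after a true seed, $x_t\ge\bar x-\zeta$ at all dates.
\end{itemize}

Consider the dates $t<t_*$ after a false seed. Since $(b-\bar x)/\beta\ge1/6$, \eqref{eq:count} gives
\[
\sum_{t<t_*}\E[1-s(x_t)]\ge\big(\tfrac16-O(1/M)\big)t_*-O(M).
\]
The corresponding sum for $s^{\rm maj}$ is at most $(0.155+O(1/M))t_*+O(1)$. So these dates contribute at least $t_*/100-O(M)$ to the gain when $M$ is large.

For the other dates, note that the majority rule is uniquely optimal when each sampled story has a known precision $x\in(q,1)$. The state-symmetric strategies with $v(1/2-\varepsilon)\ge0$ form a compact set that contains ours and excludes the majority rule. So $\Gamma\ge c$ on $[1/2+\varepsilon,(1+b)/2]$ for a constant $c>0$. At the other dates $x_t$ lies in this interval, except with probability $O(1/M)+o(1)$ as $t\to\infty$. For large fixed $M$, the total gain is therefore at least $\min\{1/100,c/2\}\,n-o(n)$. This is positive for large $n$, a contradiction.
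\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dates}]
Write $\gamma=(1-\beta)\varepsilon=16\delta$, so that $b=(1+\beta+\gamma)/2$ and $b-(1-a)=\gamma$. Let $u_t$ be the share of false endorsements among the first $t$ agents. By the law of large numbers for new stories, the probability that a sampled story is true differs from $b-\beta u_t$ by an amount that tends to zero almost surely.

Take $0<\eta<\min\{\gamma/8,a/2\}$, and put $y^*=\max\{1/2,1-a\}+\eta$, which is below $b-2\eta$. Consider the following rule. If more than a share $y^*$ of the feed supports one side, endorse that side. Otherwise, endorse a side that has feed share $y$ with probability $1/2+(y-1/2)/\beta$, truncated to $[0,1]$.

Condition on a history with $u_t=u$ at which the sampling probability is within $\eta/2$ of $b-\beta u$. Let $Y$ be the share of the feed that is true, and let $K$ be large. If $\beta u\le\eta$, the Chernoff bound shows that the rule's loss is at most
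\[
\P[Y\le y^*]\le\nu:=e^{-K\,\mathrm{KL}(y^*\|\,b-2\eta)} .
\]
If $\beta u>\eta$, then $|Y-(b-\beta u)|\le\eta$ except with probability $2e^{-K\eta^2/2}\le\gamma u/8$. In that case $Y\ge a-\eta\ge1-y^*$, and the feed has at least $C$ true stories. So the rule's loss is at most
\[
\Big(u-\frac{\gamma/2-\eta}{\beta}\Big)^+\le(1-\gamma/4)u .
\]
For every $u$, the rule's expected loss is thus at most $(1-2\delta)u+\nu$.

Let $e_j$ be the equilibrium loss in block $j$ and let $U_j=\E u_{t_j}$. For large $j$ and $t_j\le t\le t_{j+1}$, we have $\E u_t\le U_j+\delta e_j$. No member of the block gains from the rule above, so $e_j\le(1-2\delta)(U_j+\delta e_j)+\nu+o(1)$. Hence
\[
e_j\le(1-\delta)U_j+2\nu+o(1).
\]
Since $U_j$ is the average loss of the first $t_j$ agents, $\limsup U_j\le\limsup e_j$. Therefore $\limsup e_j\le2\nu/\delta$. Taking $\eta$ small and then $K$ large gives the result.
\end{proof}

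\end{document}
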